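\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\HH}{\mathbf H}
\newcommand{\G}{\mathbf G}
\newcommand{\E}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Odd homogeneous convolution operators]{Optimal endpoint bounds for odd homogeneous convolution operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen, for odd kernels, Tao's weak-type $(1,1)$ theorem for $L\log L$ homogeneous convolution operators. On every homogeneous group, a logarithm need only be paid on the smaller of the kernel and the function. The resulting range of estimates is optimal on every non-abelian group. On the plane with non-isotropic dilations a double logarithm suffices, and the largest Orlicz class of odd kernels giving weak-type $(1,1)$ is $L\log\log L$.
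\end{abstract}

\maketitle

\section{Introduction}

Let $\HH$ be a homogeneous group with dilations $t\circ x$, norm $\rho$ and homogeneous dimension $N$. A kernel $K$ with $K(t\circ x)=t^{-N}K(x)$ is determined by its restriction $K_0$ to $A_0=\{1\le\rho\le2\}$. When $K_0$ is integrable and has mean zero, $Tf=f*K$ is defined on test functions as a principal value.

Tao \cite{tao} proved that $T$ is of weak-type $(1,1)$ whenever $K_0\in L\log L$, extending the Euclidean results of Christ and Rubio de Francia \cite{cr} and Seeger \cite{seeger}. If $K$ is odd, so that $K(x^{-1})=-K(x)$, then $K_0\in L^1$ already gives $L^2$ boundedness by the method of rotations \cite{cz,rs}, and Tao records the endpoint problem for such kernels as open. For isotropic Euclidean space, Lai and Mi \cite{lm} have recently shown that odd $L^1$ kernels need not give weak-type $(1,1)$, and Zheng and Jiang \cite{zj} have odd counterexamples in $L(\log\log L)^\beta$ for $\beta<1/2$. Those papers leave the optimal condition undetermined.

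Our first result applies to every odd integrable kernel on every group.

\begin{theorem}\label{general}
If $K$ is odd and $\|K_0\|_1=1$, then for all test functions $f$,
$$|\{|Tf|>1\}|\lesssim\int_{A_0}\int_{\HH}|K_0(x)f(y)|\log\big(2+\min(|K_0(x)|,|f(y)|)\big)\,dy\,dx.$$
\end{theorem}

Say that $T$ is of weak-type $L(\log L)^\gamma$ if
$$|\{|Tf|>1\}|\le C_K\int|f|\log^\gamma(2+|f|).$$
Bounding the minimum by a geometric mean, we obtain

\begin{corollary}\label{range}
If $K$ is odd and $K_0\in L(\log L)^\beta$ with $0\le\beta\le1$, then $T$ is of weak-type $L(\log L)^{1-\beta}$.
\end{corollary}

The case $\beta=1$ is Tao's theorem for odd kernels. On isotropic Euclidean space the case $\beta=0$ is classical.

By a \emph{non-isotropic plane} we mean $\R^2$ with dilations $(t^{\alpha_1}x_1,t^{\alpha_2}x_2)$, where $\alpha_1\ne\alpha_2$. Here the curvature of the orbits gives much more.

\begin{theorem}\label{plane}
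Let $\HH$ be a non-isotropic plane. If $K$ is odd and $\|K_0\|_1=1$, then
$$|\{|Tf|>1\}|\lesssim\iint|K_0(x)f(y)|\log\log\Big(10+\min(|K_0(x)|,|f(y)|)+\frac1{|x_1x_2|}\Big)\,dy\,dx.$$
\end{theorem}

Splitting the integral according to whether $|K_0(x)|\le|x_1x_2|^{-1/2}$, and using Tao's theorem for the even part of the kernel, we deduce

\begin{corollary}\label{loglog}
On a non-isotropic plane, suppose that $K_0$ has mean zero, its even part is in $L\log L$, and its odd part is in $L\log\log L$. Then $T$ is of weak-type $(1,1)$.
\end{corollary}

At the other extreme, Theorem \ref{plane} gives weak-type $L\log\log L$ for every odd integrable kernel vanishing near the axes. For the Hilbert transform along a single curve, this bound is due to Seeger, Tao and Wright \cite{stw}.

Both corollaries are best possible.

\begin{theorem}\label{sharp}
Let $L^\Phi=L^\Phi(A_0)$ be the Orlicz space of a finite Young function.
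\begin{itemize}
\item[(i)] Let $\HH$ be non-abelian. Every odd $K_0\in L^\Phi$ gives weak-type $(1,1)$ if and only if $L^\Phi\subset L\log L$. For $0\le\beta,\gamma\le1$, every odd $K_0\in L(\log L)^\beta$ gives weak-type $L(\log L)^\gamma$ if and only if $\beta+\gamma\ge1$.
\item[(ii)] Let $\HH$ be a non-isotropic plane. Every odd $K_0\in L^\Phi$ gives weak-type $(1,1)$ if and only if $L^\Phi\subset L\log\log L$.
\end{itemize}
\end{theorem}

We shall also see that $L\log L$ cannot be enlarged for the even part in Corollary \ref{loglog}. We do not determine the optimal class of odd kernels on the isotropic plane, or on abelian groups of dimension at least three.

Theorem \ref{general} combines Tao's main proposition with an $L\log L$ estimate for Hilbert transforms along orbits, proved in Section \ref{orbits}. The proof of Theorem \ref{plane} does not use Tao's proposition. It runs a stopping time of the kind used in \cite{christ88,stw} on the three-dimensional space of translated orbits, and then decomposes into frequency sectors as in \cite{seeger}. The main obstacle is tangency between orbits, which we treat in the manner of Wolff \cite{wolff}. The idea of counting tangencies with the lens bound of Marcus and Tardos \cite{mt} is taken from Pramanik, Yang and Zahl \cite{pyz}. In our setting there is no smallest scale, and the losses must be polylogarithmic in the height of the kernel or of the function.

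\section{Notation}

The constants $C$ (large) and $c$ (small), and those implicit in $\lesssim$ and $\sim$, depend only on the group. We use exponential coordinates and a norm with $\rho(x^{-1})=\rho(x)$; other choices only affect constants. The reflection of a measure $\mu$ under $x\mapsto x^{-1}$ is $\tilde\mu$, and its total mass is $\|\mu\|$.

Fix a nested system of dyadic cubes \cite{christ90}. A cube $Q$ is labelled by its generation $j(Q)$ and lies between two concentric balls of radius $\sim2^{j(Q)}$. We write $CQ$ for a larger such ball, and $\E_j$ for averaging over the cubes of generation $j$.

Choose a smooth $\chi\ge0$ supported in $(1/2,2)$ with $\sum_j\chi(2^{-j}t)=1$ for $t>0$. For $\theta\in\HH\setminus\{0\}$ define
$$\int h\,d\mu_{\theta,j}=\int h(t\circ\theta)\chi(2^{-j}t)\frac{dt}t,\qquad\sigma_{\theta,j}=\mu_{\theta,j}-\tilde\mu_{\theta,j},\qquad H_\theta f=\sum_jf*\sigma_{\theta,j}.$$
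For odd $K$ we then have
\begin{equation}\label{rot}
Tf=\frac1{2\log2}\int_{A_0}K_0(\theta)H_\theta f\,d\theta.
\end{equation}
For test functions the partial sums of $H_\theta f$ converge pointwise and are bounded uniformly in $\theta$. By Fatou's lemma we may therefore restrict all sums over $j$ to a fixed finite interval, provided that our bounds do not depend on it. We do so without further mention.

\section{Hilbert transforms along orbits}\label{orbits}

Let $\G$ be a homogeneous group. Let $\theta\in\G$ be a point whose orbit $\Gamma$ has image in $\G/[\G,\G]$ lying in no affine hyperplane. We drop the subscript $\theta$. We first record that for some $\delta>0$ and all $s\ge0$,
\begin{equation}\label{decay}
\Big\|\sum_jB_j*\sigma_j\Big\|_2\lesssim2^{-\delta s}\Big(\sum_j\|B_j\|_2^2\Big)^{1/2}\qquad\text{if }\E_{j-s}B_j=0\text{ for all }j.
\end{equation}

To see this, let $Ph=h*\mu_0$ or $Ph=h*\tilde\mu_0$. Each of $\Gamma\Gamma^{-1}$ and $\Gamma^{-1}\Gamma$ generates $\G$, so a finite power of each has non-empty interior. Ricci and Stein \cite[\S2]{rs} show that a convolution of smooth compactly supported measures on connected analytic submanifolds, whose product has interior, has a density satisfying an $L^1$ H\"older condition. This applies to the kernel of $(P^*P)^M$ for some $M$.

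If $S$ is $I-\E_{-s}$ or convolution with $\sigma_{-s}$, it follows that $(P^*P)^MS$ has norm $O(2^{-cs})$ on $L^1$ and $O(1)$ on $L^\infty$. On $L^2$, the spectral theorem then gives $\|PS\|^{2M}\lesssim\|(P^*P)^MS\|\lesssim2^{-cs}$. By scaling and $\tilde\sigma_j=-\sigma_j$, the convolutions with $\sigma_j$ are almost orthogonal, and
$$|\langle B_j*\sigma_j,B_k*\sigma_k\rangle|\lesssim\min(2^{-cs},2^{-c|j-k|})\|B_j\|_2\|B_k\|_2.$$
Summing gives \eqref{decay}.

Consider families $g=(g^n)$ indexed by $n\in\Z\cup\{-\infty\}$, and put
$$|g|=\sum_n|g^n|,\qquad\mathcal Hg=\sum_n\sum_{j>n}g^n*\sigma_j.$$
If $\G$ is a non-isotropic plane we allow all such families. Otherwise we allow only the single component $g^{-\infty}$. In both cases
\begin{equation}\label{l2}
\|\mathcal Hg\|_2\lesssim\|g\|_2,
\end{equation}
uniformly in the interval of summation. For a single component this is the Cotlar--Stein lemma. In the plane it is dual to the standard bound for maximal truncations \cite{dr}. Indeed $|\hat\sigma_0(\xi)|\lesssim\min(|\xi|,|\xi|^{-1/2})$, so the sums $\sum_{j>n}h*\sigma_j$ differ from the mollifications of $Hh$ at scale $2^n$ by errors which are square summable in $L^2$.

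\begin{lemma}\label{llogl}
If $A\ge2$ and $|g|\le A$, then for every set $F$ of finite measure
$$\int_F|\mathcal Hg|\lesssim\|g\|_1\log A+A^{-1}|F|.$$
\end{lemma}

\begin{proof}
Let $\mathcal Q_k$ consist of the maximal cubes on which $|g|$ has average greater than $2^k$. Let $g_k$ be obtained by averaging $g$ over these cubes. Choose $k_0$ with $2^{k_0}\sim A^{-2}$. Then
$$g=g_{k_0}+\sum_{k_0\le k\le\log_2A}\ \sum_{Q\in\mathcal Q_k}a_{k,Q},\qquad a_{k,Q}=(g_{k+1}-g_k)\one_Q.$$
Each atom $a_{k,Q}$ has mean zero and size $O(2^k)$, and $2^k\sum_{Q\in\mathcal Q_k}|Q|\le\|g\|_1$.

By \eqref{l2}, $g_{k_0}$ contributes $O((2^{k_0}\|g\|_1|F|)^{1/2})$. The terms of $\mathcal Ha_{k,Q}$ with $j\le j(Q)$ are supported in $CQ$, so by \eqref{l2} their sum has $L^1$ norm $O(2^k|Q|)$. These contributions are acceptable.

It remains to treat $j=j(Q)+s$ with $s\ge1$. Put
$$M_j=\max\Big(2^{k_0},\ \sup_{i\ge j}\E_i|g|\Big),$$
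and call $(k,Q)$ \emph{$j$-bad} if $M_j\le2^{k-\delta s}$ on $Q$. In that case $M_{j-s}\ge2^{\delta s}M_j$ on $Q$. Each point lies in a $j$-bad cube for only $O(\log A)$ values of $j$. Indeed, starting from the largest such $j$, we can cover them all by disjoint intervals $(j-s,j]$ of this kind, while $M_j$ is monotone in $j$ with values in $[2^{k_0},A]$.

Call $(k',Q')$ a descendant of $(k,Q)$ if $k'\ge k$ and $Q'\subset Q$. The atoms descending from $(k,Q)$ sum to $(g-\E_{j(Q)}g)\one_Q$. The maximal $j$-bad pairs have disjoint cubes. Hence their descendants contribute to the $j$th term a function of $L^1$ norm $O(\int_{U_j}|g|)$, where $U_j$ is the union of the $j$-bad cubes. The sum over $j$ is $O(\|g\|_1\log A)$.

Let $W_{k,s}$ be the sum of the remaining terms with given $k$ and $s$. By \eqref{decay},
$$\|W_{k,s}\|_2\lesssim2^{-\delta s}(2^k\|g\|_1)^{1/2}.$$
If $k-\delta s<k_0$, then $\int_F|W_{k,s}|\lesssim2^{-\delta s/2}(\|g\|_1+2^{k_0}|F|)$. Otherwise every cube involved has an ancestor of generation at least $j(Q)+s$ on which $|g|$ has average greater than $2^{k-\delta s}$. Then $W_{k,s}$ is supported on a set of measure $O(2^{\delta s-k}\|g\|_1)$, so $\|W_{k,s}\|_1\lesssim2^{-\delta s/2}\|g\|_1$. Summing in $s$ and $k$ finishes the proof.
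\end{proof}

\begin{corollary}\label{uniform}
On any homogeneous group $\HH$, if $A\ge2$ and $|g|\le A$, then
$$\int_F|H_\theta g|\lesssim\|g\|_1\log A+A^{-1}|F|$$
uniformly in $\theta$.
\end{corollary}

\begin{proof}
We use transference, as in \cite{christ85,rs}. Write $t\circ\theta=\exp\sum_lt^{a_l}Y_l$, where the $a_l$ are the distinct dilation exponents of $\HH$. Let $\G$ be the free nilpotent group of the same step as $\HH$, with generators $X_l$ of weights $a_l$. Let $\pi:\G\to\HH$ be the homomorphism sending $X_l$ to $Y_l$. For the orbit of $\exp\sum X_l$, Lemma \ref{llogl} gives
$$\int(|Hh|-C/A)_+\lesssim\|h\|_1\log A\qquad\text{when }|h|\le A.$$
Apply this to $h(u)=g(x\pi(u))\one_{\rho(u)<R}$. For large $R$ and $\rho(u)<cR$ we have $Hh(u)=H_\theta g(x\pi(u))$. Integrating in $x$ yields $\int(|H_\theta g|-C/A)_+\lesssim\|g\|_1\log A$, which is the claim.
\end{proof}

\section{Proof of Theorem \ref{general}. Truncation of the kernel and the function.}\label{trunc}

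We shall estimate pieces of $Tf$ in a form that can be summed. Given $f$ and $\Lambda\ge2$, say that a function $u$ has \emph{cost} $B$ if there is a set $E$ such that
\begin{equation}\label{cost}
|E|\lesssim\Lambda^{-2}\|f\|_1,\qquad\int_F|u|\lesssim B+\Lambda^{-2}(\|f\|_1+|F|)\quad\text{whenever }F\cap E=\emptyset.
\end{equation}
Suppose that $Tf=\sum_\iota u_\iota$, where $u_\iota$ has cost $B_\iota$ with a parameter $\Lambda\in\{2,4,8,\dots\}$, and each value $\Lambda$ is used $O(\Lambda)$ times. Take $F=\{|Tf|>C\}\setminus\bigcup E_\iota$ and sum \eqref{cost}. For large $C$ the multiple of $|F|$ is absorbed, leaving
\begin{equation}\label{sum}
|\{|Tf|>C\}|\lesssim\|f\|_1+\sum_\iota B_\iota.
\end{equation}
The level $C$ can be changed to $1$ by scaling $f$.

For each $\Lambda$, the set of $(\theta,y)$ with
\begin{equation}\label{shell}
\Lambda/2<2+\log_2^+\min(|K_0(\theta)|,|f(y)|)\le\Lambda
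\end{equation}
is a disjoint union of two product sets. On the first $|K_0|\le2^\Lambda$, and on the second $|f|\le2^\Lambda$. By \eqref{rot} and \eqref{sum}, Theorem \ref{general} therefore follows from

\begin{proposition}
Let $k$ be supported in $A_0$ with $\|k\|_1\le1$, and let $f$ be bounded with compact support. If $\min(\|k\|_\infty,\|f\|_\infty)\le2^\Lambda$, then $\int k(\theta)H_\theta f\,d\theta$ has cost $\Lambda\|k\|_1\|f\|_1$.
\end{proposition}

\begin{proof}
If $\|f\|_\infty\le2^\Lambda$, apply Corollary \ref{uniform} with $A=2^\Lambda$.

Suppose that $\|k\|_\infty\le2^\Lambda$, and put $k_j=\int k(\theta)\sigma_{\theta,j}\,d\theta$. We use the following consequence of \cite[Proposition 8.1]{tao}, obtained by rescaling, Chebyshev's inequality and approximation in $L^1$. If the functions $b_Q$ are supported on disjoint cubes $Q$, with $\int b_Q=0$ and $\|b_Q\|_1\le|Q|$, then for $s\ge C$
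\begin{equation}\label{taoprop}
\Big|\Big\{\Big|\sum_Qb_Q*k_{j(Q)+s}\Big|>2^{-cs}\|k\|_\infty\Big\}\Big|\lesssim2^{-cs}\sum_Q|Q|.
\end{equation}

Let $f=g+\sum b_Q$ be the Calder\'on--Zygmund decomposition at height $\Lambda^2$, so that $\sum|Q|\le\Lambda^{-2}\|f\|_1$. Corollary \ref{uniform} handles $g$. The terms $b_Q*k_{j(Q)+s}$ with $s\le0$ are supported in $\bigcup CQ$, which we put in $E$. Those with $0<s\le C\Lambda$ have total $L^1$ norm $O(\Lambda\|k\|_1\|f\|_1)$. By \eqref{taoprop}, the others sum to $O(\sum_{s>C\Lambda}\Lambda^22^\Lambda2^{-cs})=O(\Lambda^{-2})$ outside a set of measure $O(\sum|Q|)$.
\end{proof}

\section{Proof of Theorem \ref{plane}. A stopping time on the space of orbits.}

We may assume that $t\circ x=(tx_1,t^\alpha x_2)$ with $\alpha>1$, so $N=1+\alpha$. From now on $\theta$ is a real number standing for the point $(1,\theta)$. With $\Omega(\theta)=K(1,\theta)$ we have $T=\int\Omega(\theta)H_\theta\,d\theta$ and $\|\Omega\|_1\le1$.

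\begin{proposition}\label{sector}
Let $\omega$ be supported in $[1,2]$ with $\|\omega\|_1\le1$, and let $f$ be bounded with compact support. If $\min(\|\omega\|_\infty,\|f\|_\infty)\le2^\Lambda$, then $\int\omega(\theta)H_\theta f\,d\theta$ has cost $\|\omega\|_1\|f\|_1\log\Lambda$.
\end{proposition}

To deduce Theorem \ref{plane}, divide into the sectors $2^i\le\pm\theta<2^{i+1}$. The map $(x_1,x_2)\mapsto(x_1,\pm2^{-i}x_2)$ preserves \eqref{cost}. It takes the corresponding part of $T$ to the form above, with $\omega(\theta)=2^i\Omega(\pm2^i\theta)$. At the corresponding points $x\in A_0$ we have
$$|\omega|\le|x_1x_2K(x)|\lesssim|K_0(x)|,\qquad|i|\lesssim\log(2+|x_1x_2|^{-1}).$$
Split each sector as in \eqref{shell}, using the quantity $2+|i|+\log_2^+\min(|\omega|,|f|)$. Each $\Lambda$ occurs $O(\Lambda)$ times, so \eqref{sum} gives the theorem.

We turn to the proposition. Put $\lambda=\Lambda^2$. Let $U$ be the union of the maximal cubes $Q$ on which $|f|$ has average greater than $\lambda$, and write $j(y)=j(Q)$ for $y\in Q$. Equip $U\times[1,2]$ with the measure $|f(y)\omega(\theta)|\,dy\,d\theta$.

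For $0<r\le1$, an \emph{$(n,r)$-box} is a translate of $[0,r2^n]\times[0,r2^{\alpha n}]\times[0,r]$. The \emph{tendril} of such a box is the set of points $y\pm(t,\theta t^\alpha)$ with $(y,\theta)$ in the box, $1\le\theta\le2$ and $0\le t\le2^{n+1}$. It has area $O(r2^{Nn})$.

Let $n$ decrease through the integers. At stage $n$, as long as some $(n,r)$-box has remaining mass greater than $\lambda r2^{Nn}$, select it and remove its contents. Necessarily $r\ge\lambda/\|f\|_\infty$, so each stage is finite and nothing is selected for large $n$. Let $E_0$ be the union of the selected tendrils and the balls $CQ$. The removed portions are disjoint, so $|E_0|\lesssim\|f\|_1/\lambda$.

Let $n(y,\theta)$ be the larger of $j(y)$ and the stage, if any, at which $(y,\theta)$ is removed. Let $\nu_n$ be the restriction of our measure to $\{n(y,\theta)=n\}$. This set survives stage $n+1$, so
\begin{equation}\label{stop}
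\nu_n(B)\lesssim\lambda r2^{Nn}\ \text{ for every $(n,r)$-box }B,\qquad\sum_n\|\nu_n\|\le\|f\|_1.
\end{equation}

Let $f^n_\theta$ be the restriction of $f$ to $\{y\in U:n(y,\theta)=n\}$. Let $g^n_\theta$ be obtained by averaging it over each $Q$. Put $b^n_\theta=f^n_\theta-g^n_\theta$ and $g_\theta^{-\infty}=f\one_{U^c}$. For $j\le n$ the function $f^n_\theta*\sigma_{\theta,j}$ vanishes outside $E_0$. Thus, outside $E_0$,
$$\int\omega(\theta)H_\theta f\,d\theta=\int\omega(\theta)\sum_n\sum_{j>n}g^n_\theta*\sigma_{\theta,j}\,d\theta+\sum_{s\ge1}V_s,$$
where
$$V_s=\sum_j\int\omega(\theta)\,b_\theta^{j-s}*\sigma_{\theta,j}\,d\theta.$$
Oddness is essential here: the two halves of $\sigma_{\theta,j}$ are stopped together, so their cancellation survives.

For each $\theta$, the function $\sum_n|g^n_\theta|$ is $O(\lambda)$ and has integral at most $\|f\|_1$. By Lemma \ref{llogl} the first term has the required cost. So have the terms with $s\le C\log\Lambda$, since $\|V_s\|_1\lesssim\|\omega\|_1\|f\|_1$.

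For $s\ge C$ we shall find a set $E_s$ and a decomposition $V_s=V_s'+V_s''$ with
\begin{equation}\label{goal}
|E_s|+\|V_s'\|_2^2+\|V_s''\|_{L^1(E_s^c)}\lesssim\kappa_s\|f\|_1,\qquad\kappa_s=\Lambda^2(\Lambda+s)^42^{-cs}.
\end{equation}
This gives $\int_F|V_s|\lesssim(\kappa_s+\kappa_s^{1/2})(\|f\|_1+|F|)$ when $F\cap E_s=\emptyset$. Summing over $s>C\log\Lambda$ then proves Proposition \ref{sector}.

\section{Proof of Theorem \ref{plane} continued. Frequency localization.}

We reduce \eqref{goal} to an estimate without cancellation. For $z=(y,\theta)$ write
$$\Gamma_z(u)=y_2+\theta(u-y_1)^\alpha,$$
and let $X$ be the set of $(z,u)$ with $1/2\le u-y_1\le2$. Let $I$ range over a partition of $\R$ into intervals of length $\eps^3$. Given a measure $\nu$ on $\R^2\times[1,2]$, restrict $d\nu\,du$ to the part of $X$ where $\Gamma_z'(u)\in3I$. Let $Z_I$ be the density of its image under $(z,u)\mapsto(u,\Gamma_z(u))$.

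\begin{proposition}\label{key}
Let $0<\eps\le c$, and let $d\nu=\phi(y,\theta)\,dy\,d\theta$ be a finite measure with $0\le\phi\le m(y)|\omega(\theta)|$ and $\|\omega\|_1\le1$. Regarding $m$ also as a measure, suppose that for Euclidean balls
\begin{align}
m(B(y,r))&\lesssim r^2&&\text{for }r\ge\eps^5,\label{h1}\\
\nu(B(z,r))&\lesssim r(r+\eps^5)&&\text{for }r>0.\label{h2}
\end{align}
Suppose also that $\min(\|\omega\|_\infty,\|m\|_\infty)\le2^\Lambda$, and put $\Lambda_*=\Lambda+\log(1/\eps)$. Then $Z_I=Z_I'+Z_I''$ with $Z_I',Z_I''\ge0$ and
$$\sum_I\big(\|Z_I'\|_2^2+\|Z_I''\|_1\big)\lesssim\eps^{1/4}\Lambda_*^4\|\nu\|.$$
\end{proposition}

Assume this for now, and take $\eps=2^{-cs}$ with $c\le1/5$ small. By reflection it is enough to treat the part of $V_s$ coming from $\mu_{\theta,j}$. Fix $j$ and rescale so that $j=0$ and $n=-s$.

We apply the proposition to $\nu=\nu_n/\lambda$, taking for $m$ the restriction of $|f|/\lambda$ to the cubes $Q$ with $j(Q)\le n$. Each such cube lies in a $C2^{-s}\times C2^{-\alpha s}$ rectangle, so
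$$m(B(y,r))\lesssim(r+2^{-s})(r+2^{-\alpha s}).$$
This gives \eqref{h1}, and also \eqref{h2} when $2r\ge2^{-\alpha s}$. A smaller ball lies in an $(n,2r2^{\alpha s})$-box, so by \eqref{stop} it has measure $O(r2^{\alpha s}2^{-Ns})=O(r2^{-s})$.

Let $\psi_I$ be a smooth partition of unity adapted to the intervals $3I$. Let $\mu_{\theta,I}$ be $\mu_{\theta,0}$ with the extra weight $\psi_I(\alpha\theta t^{\alpha-1})$. Only $O(\eps^{-3})$ intervals occur, all in a fixed compact subset of $(0,\infty)$. Put
$$v_I=\int\omega(\theta)\,b^n_\theta*\mu_{\theta,I}\,d\theta.$$
The part of $v_I$ coming from $f^n_\theta$ is $O(\lambda Z_I)$. The part coming from $g^n_\theta$ is $O(\lambda\eps^3)$, and the $L^1$ norms of these parts sum to $O(\|\nu_n\|)$. Hence $v_I=v_I'+v_I''$ with
\begin{equation}\label{vi}
\sum_I\big(\|v_I'\|_2^2+\|v_I''\|_1\big)\lesssim\lambda\eps^{1/4}\Lambda_*^4\|\nu_n\|.
\end{equation}

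Let $\Pi_I$ be the Fourier multiplier $\zeta_I(-\xi_1/\xi_2)$, where $\zeta_I$ is a fixed bump rescaled to equal $1$ on $5I$ and to vanish off $7I$. On the support of $1-\zeta_I$, the phase of $\hat\mu_{\theta,I}(\xi)$ has derivative at least $c\eps^3|\xi|$ in absolute value. Integration by parts shows that $k=(1-\Pi_I)\mu_{\theta,I}$ satisfies
$$|\partial^\beta\hat k(\xi)|\lesssim\eps^{-C}|\xi|^{-|\beta|}(1+|\xi|)^{-5},\qquad|\beta|\le4.$$
A dyadic decomposition in $\xi$ then gives $\|\nabla k\|_1\lesssim\eps^{-C}$. Since $b^n_\theta$ has mean zero on cubes of diameter $O(2^{-s})$, we get
\begin{equation}\label{err}
\sum_I\|(1-\Pi_I)v_I\|_1\lesssim\eps^{-C}2^{-s}\|\nu_n\|\lesssim\eps\|\nu_n\|.
\end{equation}

Each $\Pi_I$ is conjugate, by a linear change of variables, to one fixed Calder\'on--Zygmund operator. Decomposing at height $1$ in those variables, we can write $v_I''=p_I+q_I$ and find a set $E_I$ with
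\begin{equation}\label{czi}
|E_I|+\|p_I\|_2^2+\|\Pi_Iq_I\|_{L^1(E_I^c)}\lesssim\|v_I''\|_1.
\end{equation}

Now undo the rescaling. The multipliers become $\zeta_I(-2^{(1-\alpha)j}\xi_1/\xi_2)$. Because $\alpha\ne1$, their supports have bounded overlap as both $I$ and $j$ vary. Let $V_s'$ be the sum of all the functions $\Pi_I(v_I'+p_I)$, and let $E_s$ be the union of all the sets $E_I$. Then \eqref{goal} follows from Plancherel's theorem, \eqref{vi}, \eqref{err}, \eqref{czi} and \eqref{stop}.

\section{Proof of Theorem \ref{plane} continued. Reduction to few scales.}\label{scales}

We begin the proof of Proposition \ref{key} with some geometry. If $u-y_1$ and $u-y_1'$ lie in $[1/8,4]$, then $h=\Gamma_z-\Gamma_{z'}$ satisfies
\begin{equation}\label{jet}
|h'''(u)|\lesssim|z-z'|\sim|h(u)|+|h'(u)|+|h''(u)|.
\end{equation}
Indeed $z$ is recovered smoothly from the $2$-jet of $\Gamma_z$, starting with the formula $u-y_1=(\alpha-1)\Gamma_z'/\Gamma_z''$. Also, the equation $h'(u)=0$ becomes linear in $u$ after taking a power. Thus distinct graphs meet at most twice.

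A \emph{crossing} is a triple $(z,z',u)$ with $(z,u),(z',u)\in X$, $y\ne y'$ and $\Gamma_z(u)=\Gamma_{z'}(u)$. Put $t=u-y_1$, $t'=u-y_1'$ and $v=y'-y$. At a crossing we have $|z-z'|\sim|v|$, and the \emph{angle} is
\begin{equation}\label{angle}
\angle=|\Gamma_z'(u)-\Gamma_{z'}'(u)|=\frac\alpha{t'}\,|v_2-\theta t^{\alpha-1}v_1|.
\end{equation}
For every $\eta>0$ we have the elementary bound
\begin{equation}\label{sublevel}
|\{t\in[1/2,2]:|v_2-\theta t^{\alpha-1}v_1|\le\eta|v|\}|\lesssim\eta.
\end{equation}

We shall delete a subset of $X$ of measure $O(\eps^{1/4}\Lambda_*^4\|\nu\|)$, and let $Z_I''$ be its contribution to $Z_I$. The value $Z_I(x)$ is an integral of $\phi(y,\theta)t^{-\alpha}\,dy$, where $t=x_1-y_1$ and $\theta=(x_2-y_2)t^{-\alpha}$. For fixed $y\ne y'$, the map $x\mapsto(\theta,\theta')$ has Jacobian $\angle\,(tt')^{-\alpha}$, which vanishes only on a line. Therefore
\begin{equation}\label{energy}
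\sum_I\|Z_I'\|_2^2\lesssim\iint\sum_u\frac1\angle\,d\nu(z)\,d\nu(z').
\end{equation}
The sum is over crossings with $0<\angle\le3\eps^3$ for which neither $(z,u)$ nor $(z',u)$ has been deleted.

The same change of variables gives a second way to compute the contribution of any class of crossings. One fixes $(z,u)$, integrates
\begin{equation}\label{partner}
\phi(y',\theta')(t')^{-\alpha}\,dy'=\phi(y',\theta')\,dt'\,d\theta'
\end{equation}
over its partners $z'$, and then integrates against $d\nu\,du$.

Partition the pairs $y\ne y'$ into Whitney products $D\times D'$. Here $D$ and $D'$ are ordinary dyadic squares of a common side $d$ which do not touch, although their parents do. Then $d\le|y-y'|\le6d$, and only scales $d\lesssim1$ occur.

Suppose first that $\|\omega\|_\infty\le2^\Lambda$. At scale $d$, call $y$
\begin{itemize}
\item \emph{negligible} if $m(B(y,20d))\le\eps2^{-\Lambda}$;
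\item \emph{active} if it is not negligible and $m(B(y,20d))\ge2m(B(y,\eps d))$;
\item \emph{passive} otherwise.
\end{itemize}
Along a sequence of active scales with ratios at least $20/\eps$, the mass $m(B(y,20d))$ at least doubles at each step and stays between $\eps2^{-\Lambda}$ and $C$. Hence
\begin{equation}\label{active}
\text{each $y$ is active at $O(\Lambda_*^2)$ scales.}
\end{equation}
Two passive points within $12d$ of each other are within $2\eps d$ of each other. Otherwise their discs of radius $\eps d$ would be disjoint, and each would have more than half the mass of their union.

If instead $\|\omega\|_\infty>2^\Lambda$, then $\|m\|_\infty\le2^\Lambda$. In this case call every point negligible when $d\le\eps2^{-\Lambda}$, and active otherwise. Again \eqref{active} holds.

\emph{Negligible points and very small angles.} Consider the crossings in which $y$ or $y'$ is negligible at the Whitney scale $d$, or $\angle\le\eps2^{-\Lambda}d$. We use \eqref{partner} to show that they contribute $O(\eps\|\nu\|)$.

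If $\|\omega\|_\infty\le2^\Lambda$, then $\phi(y',\theta')\le2^\Lambda m(y')$. The partners of $y$ at its negligible scales have total $m$-mass at most $\eps2^{-\Lambda}$, and negligible $y'$ are treated symmetrically. For the small angles, integrate first in $u$ using \eqref{sublevel}, and then in $y'$ using \eqref{h1}.

In the other case $\phi(y',\theta')\le2^\Lambda|\omega(\theta')|$, and all these crossings have $\angle\lesssim\eps2^{-\Lambda}$. For each $\theta'$ this confines $t'$ to an interval of length $O(\eps2^{-\Lambda})$, which gives the same bound.

In every remaining crossing at least one point is active, since two passive points cannot be at distance between $d$ and $6d$. By symmetry we assume that $y$ is active.

\emph{Large angles.} If $\angle\ge\eps d$, then $d\le3\eps^2$. By \eqref{h2}, for each $z$ and each active scale these crossings contribute $O(\nu(B(z,Cd))/(\eps d))=O(\eps)$ to the inner integral in \eqref{energy}. Their total is $O(\eps\Lambda_*^2\|\nu\|)$.

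\emph{Passive partners.} Fix $z$ and a scale $d$ at which $y$ is active. The passive points $y'$ with $d\le|y-y'|\le6d$ lie in a single disc of radius $2\eps d$. By \eqref{angle} and \eqref{sublevel}, crossings with these points at angle less than $\eps d$ occur only for $u$ in a set of measure $O(\eps)$. We delete these pairs $(z,u)$. By \eqref{active} the total measure deleted is $O(\eps\Lambda_*^2\|\nu\|)$.

\section{Proof of Theorem \ref{plane} continued. Counting tangencies.}

We are left with crossings in which both points are active and $\eta d/2<\angle\le\eta d$, for one of the $O(\Lambda)$ values $\eta=2^{-i}\eps\ge2^{-\Lambda}\eps$ with $i\ge0$. Fix $\eta$ and $D\times D'$. Let $\nu^1$ and $\nu^2$ be the restrictions of $\nu$ to the active points of $D$ and $D'$ respectively, and put $\nu'=\nu^1+\nu^2$.

By \eqref{active}, the masses $\|\nu'\|$ sum to $O(\Lambda_*^2\|\nu\|)$ over all Whitney products. It therefore suffices to delete a set of measure $O(\eps^{1/4}\Lambda_*\|\nu'\|)$ so that the surviving crossings of this type contribute $O(\eps^{1/2}\|\nu'\|)$ to \eqref{energy}.

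A \emph{plank} based at $u_0\in\eta\Z$ is a set
$$P=\{z:u_0-y_1\in[1/4,3],\ |\Gamma_z^{(i)}(u_0)-a_i|\le C_0\eta^{2-i}d\text{ for }i=0,1,2\},$$
where $a_i\in\eta^{2-i}d\,\Z$. If $C_0$ is large, then by \eqref{jet} each of our crossings has $z$ and $z'$ in a common plank with $|u-u_0|\le\eta$. Each $z$ lies in $O(1)$ planks with a given base, and in $O(1/\eta)$ planks altogether.

Define \emph{large planks} in the same way, with $\eps$ in place of $\eta$, the interval $[1/5,7/2]$ in place of $[1/4,3]$, and a larger constant in place of $C_0$. By \eqref{jet} and Taylor's formula, we can assign each plank to a large plank $P_*$ which contains it and whose base is within $\eps$ of $u_0$. We claim that
\begin{equation}\label{mass}
\nu'(P_*)\lesssim\eps^3d,\qquad\sum_{P_*}\nu'(P_*)\lesssim\eps^{-1}\|\nu'\|.
\end{equation}
The second bound is clear. For $d\le\eps^3$ the first follows from \eqref{h2}, since $P_*$ has diameter $O(d)$. For $d>\eps^3$, fix $\theta$. The conditions with $i=0,1$ confine $y$ to the $O(\eps^2d)$-neighbourhood of an arc of length $O(\eps d)$. This is covered by $O(1/\eps)$ discs of radius $\eps^2d\ge\eps^5$, so by \eqref{h1} it has $m$-mass $O(\eps^3d^2)$. Integrating in $\theta$ proves \eqref{mass}.

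Put $w(P)=\min(\nu^1(P),\nu^2(P))$. The next lemma is a weighted version of the tangency count in \cite{pyz}.

\begin{lemma}\label{lens}
Let $M=\nu'(P_*)$ and $0<w\le M$. The number of planks assigned to $P_*$ with $w(P)\ge w$ is $O((M/w)^{3/2}\log(2M/w))$.
\end{lemma}

\begin{proof}
We use \cite[Lemma 10]{mt}: if $p\ge2$ Jordan curves meet pairwise at most twice, and cross wherever they meet, then they form $O(p^{3/2}\log p)$ pairwise non-overlapping lenses. A lens is a simple closed curve made of one arc from each of two curves, and two lenses overlap if they share an arc.

Sample $\lceil M/w\rceil$ points independently from each of the normalized restrictions of $\nu^1$ and $\nu^2$ to $P_*$. Each plank being counted meets both samples with probability at least $(1-1/e)^2$. We fix samples for which this happens for a fixed proportion of the planks.

In each such plank choose $z$ and $z'$ from the two samples, and let $h=\Gamma_z-\Gamma_{z'}$. Then $|h(u_0)|\le2C_0\eta^2d$, $|h'(u_0)|\le2C_0\eta d$ and $|z-z'|\sim d$. By \eqref{jet}, $|h''|\sim d$ throughout an interval $J$ of small fixed length centred at the base of $P_*$. Discarding at most half of the planks, and exchanging the samples if necessary, we may assume that $h''>0$.

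Lower all graphs of the first sample by $3C_0\eta^2d$. Each chosen pair now crosses on both sides of $u_0$, within distance $O(\eta)$, and so forms a lens. These lenses persist under tiny vertical translations, which we use to put the graphs over $J$ in general position.

Continue each graph periodically by interpolating linearly between its two end values, and identify the resulting cylinder with a planar annulus. Two graphs gain a further crossing only if they crossed exactly once. Thus we obtain $O(M/w)$ Jordan curves to which the cited bound applies.

If two of our lenses overlap, their planks contain a common sample point and their bases differ by $O(\eta)$. So each lens overlaps $O(1)$ others, and a fixed proportion of them are pairwise non-overlapping.
\end{proof}

Set $w_0=\eps^{1/2}\eta^2d$. For each plank with $w(P)>w_0$, take whichever of its two active portions has mass $w(P)$. Delete the pairs $(z,u)$ with $z$ in this portion and $|u-u_0|\le\eta$. By \eqref{mass}, $M/w_0\lesssim\eps^{5/2}\eta^{-2}\le2^{2\Lambda}$. By Lemma \ref{lens}, the measure deleted for the planks assigned to $P_*$ is therefore at most a constant times
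$$\Lambda_*\eta\sum_{k\ge0}2^kw_0\Big(\frac M{2^kw_0}\Big)^{3/2}\lesssim\Lambda_*\eta M\Big(\frac M{w_0}\Big)^{1/2}\lesssim\Lambda_*\eps^{5/4}M.$$
By \eqref{mass} the total is $O(\eps^{1/4}\Lambda_*\|\nu'\|)$, as required.

Every surviving crossing lies in a plank with $w(P)\le w_0$. These crossings contribute at most a constant times
$$\frac1{\eta d}\sum_{w(P)\le w_0}\nu^1(P)\nu^2(P)\le\frac{w_0}{\eta d}\sum_P\nu'(P)\lesssim\frac{w_0}{\eta^2d}\|\nu'\|=\eps^{1/2}\|\nu'\|.$$
This proves Proposition \ref{key}, and with it Theorem \ref{plane}.

\section{Proof of Theorem \ref{sharp}. Non-abelian groups.}

Sufficiency follows from Corollaries \ref{range} and \ref{loglog}. For necessity we first obtain uniform bounds. Suppose that every odd kernel in an Orlicz space obeys one of the weak-type estimates in question. By Fatou's lemma, the kernels obeying it with a given constant form a closed set. By Baire's theorem one of these sets contains a ball. Taking differences, we see that the estimate holds uniformly on bounded sets.

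For each small $\tau$ we shall construct an odd kernel such that
\begin{equation}\label{flat}
|K_0|\lesssim1/\tau,\qquad|\{K_0\ne0\}|\lesssim\tau,
\end{equation}
and whose weak-type $(1,1)$ norm is at least $cW(1/\tau)$. Here $W=\log$ in case (i) and $W=\log\log$ in case (ii). The $L^\Phi$ norm of such a kernel is $O(1/(\tau\Phi^{-1}(1/\tau)))$. A uniform bound thus forces $\Phi(u)\ge c_\Phi uW(u)$ for large $u$, which is the desired inclusion.

Let $\HH$ be non-abelian. The example rests on the difference between left and right translations. Choose eigenvectors $V,Y$ of the dilations, with weights $a,a'$, such that $[Y,V]\ne0$. Let $D$, $V^R$ and $V^L$ be the vector fields generating the dilations, the maps $x\mapsto\exp(sV)x$, and the maps $x\mapsto x\exp(sV)$. Their values at $\exp Y$, left translated to the identity, are
$$a'Y,\qquad e^{-\mathrm{ad}\,Y}V,\qquad V.$$
These are linearly independent, because $e^{-\mathrm{ad}\,Y}V-V$ is non-zero and has only components of weight at least $a+a'$.

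Since $[D,V^R]$ is a multiple of $V^R$, Frobenius' theorem gives a smooth function $\varphi$ near $\exp Y$ with
$$D\varphi=V^R\varphi=0,\qquad V^L\varphi\ne0.$$
We extend it to be homogeneous of degree zero on a small dilation-invariant open set, where these relations persist. Let $\psi\ge0$ be smooth, non-zero and homogeneous of degree $-N$, with support inside this set. Let $e$ be the $1$-periodic extension of $\tau^{-1}\one_{[0,\tau]}$. Define $\ell$ by $\tau=c_1\ell^N$, where $c_1$ is a small constant, and put
$$M=\ell^{-4a},\qquad K^+=\psi\,e(M\varphi),\qquad K=K^+-\tilde K^+.$$
Since $d\varphi\ne0$, this kernel satisfies \eqref{flat}.

Let $y_1,\dots,y_p$ be a maximal $\ell$-separated subset of the unit ball, so that $p\sim\ell^{-N}$. Let $f$ be the probability density of the random point $y_iw\exp(sV)$. Here $i$ is uniform, $s$ is uniform in $[0,\ell^{3a}]$, and $w$ has a smooth bump density on the ball of radius $\ell^C$, all independently. Then $f$ is a test function, $\|f\|_1=1$ and $\log\|f\|_\infty\lesssim\log(1/\tau)$. Consider points $x$ with $\rho(x)\le c$ at distance at least $\ell^2$ from every $y_i$.

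The function $f*K^+$ vanishes at most of these points. Indeed, wherever $\psi$ contributes, $\varphi(\exp(-sV)w^{-1}y_i^{-1}x)$ is independent of $s$. It differs from $\varphi(y_i^{-1}x)$ by at most $\tau/M$ if $C$ is large. So $f*K^+(x)\ne0$ requires $M\varphi(y_i^{-1}x)\in[-\tau,2\tau]+\Z$ for some $i$. This happens on a set of measure $O(p\tau)=O(c_1)$.

On the other hand, $f*\tilde K^+(x)$ is the mean of $K^+(x^{-1}y_iw\exp(sV))$. Fix a closed ball $B_0$ on which $\psi>0$. For each dyadic $r$ with $C\ell\le r\le c$, there are $\gtrsim r^Np$ indices with $x^{-1}y_i\in r\circ B_0$. Along each corresponding arc, $\psi\gtrsim r^{-N}$ and $|\partial_s\varphi|\sim r^{-a}\gtrsim1$. Thus $M\varphi$ passes through many periods at a comparable speed, and $e(M\varphi)$ has mean $\gtrsim1$. Each $r$ therefore contributes $\gtrsim1$.

If $c_1$ is small we conclude that
\begin{equation}\label{lower}
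|\{|Tf|>c\log(1/\tau)\}|\gtrsim1.
\end{equation}
This proves the first assertion of (i). For the second, $K/\log^\beta(1/\tau)$ is bounded in $L(\log L)^\beta$ by \eqref{flat}. A uniform weak-type $L(\log L)^\gamma$ bound and \eqref{lower} then give $1\lesssim\log^{\beta+\gamma-1}(1/\tau)$, so $\beta+\gamma\ge1$.

A simpler example shows that $L\log L$ is needed for even kernels on a non-isotropic plane. Let $K$ be even, with
$$K(1,\theta)=\tau^{-1}\one_{[1,1+\tau]}(\theta)-\one_{[1,2]}(\theta),$$
and let $f$ be the average of sufficiently narrow bumps at the points $y_i$. The first term affects only a set of measure $O(p\tau)$, while the second contributes $\gtrsim\log(1/\tau)$ as above. So \eqref{lower} holds again, and the same argument applies.

\section{Proof of Theorem \ref{sharp} continued. Non-isotropic planes.}

Take $K$ odd with $K(1,\theta)=\tau^{-1}\one_{[1,1+\tau]}(\theta)$, so that \eqref{flat} holds. We use a randomized form of the classical Venetian blind construction; see \cite{falconer}. A closely related result, the failure of weak-type $(1,1)$ for the Hilbert transform along the parabola, is proved in \cite{parabola}.

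Write $\tau=\delta^3$ and $r=\delta^2$. Let $R$ be the largest integer with $\delta\le q^{-R-1}$, where $q=\lceil R^{\alpha+3}\rceil$. Then $\log R\sim\log\log(1/\tau)$. For $0\le k<R$ put
$$v_k=q^{-k}\big(\alpha^{-1}(R-k)^{1-\alpha},\,1\big).$$
Start from the segment $[0,1]v_0$. A segment $a+[0,1]v_k$ with $k<R-1$ has the $q$ children
$$a+\frac{i+\xi}q\,v_k+[0,1]v_{k+1},\qquad0\le i<q,$$
where $\xi$ is uniform in $[0,1]$ and is chosen independently for each parent. Let $\mu$ be the average of the uniform probability measures on the segments of the last generation.

Fix $t\in[1,R]$ at distance at least $1/4$ from the integers, and let $\pi_ty=y_2-\alpha t^{\alpha-1}y_1$. Then $|\pi_tv_k|=q^{-k}c_k$, where
$$c_k=\big|1-(t/(R-k))^{\alpha-1}\big|.$$
This sequence first decreases and then increases. Moreover $\min c_k\sim1/t$, $c_{k+1}\lesssim c_k$ and $c_k\le R^\alpha$.

The descendants of a segment of generation $k$ project into an interval of length $q^{-k}(c_k+2R^\alpha/q)$. Choosing $k$ to minimize $c_k$, we see that $\pi_t\mu$ is supported in $q^k$ intervals of total length $O(1/t)$.

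We claim also that the density of $\pi_t\mu$ has expected squared $L^2$ norm $O(t)$. The expected normalized measure descending from a segment of generation $k$ is a translate of the law of $\sum_{l\ge k}\xi_lv_l$, with the $\xi_l$ independent and uniform in $[0,1]$. Its projection has density at most $q^k/c_k$. Distinct children of a parent of generation $k$ evolve independently, and their projections are offset by multiples of $q^{-k-1}c_k$. Hence the pairs of final segments whose last common ancestor has generation $k$ contribute at most a constant times
$$c_{k+1}^{-2}\big((c_{k+1}-c_k)_++R^\alpha/q\big)\lesssim\Big(\frac1{c_k}-\frac1{c_{k+1}}\Big)_++\frac1R.$$
The diagonal contributes $1/c_{R-1}$. The sum telescopes to $O(t)$, proving the claim.

Let $G_t$ be the convolution of $\pi_t\mu$ with the uniform probability density on $[\delta t^\alpha/3,2\delta t^\alpha/3]$. Since $\delta t^\alpha\le q^{-R}$, the support of $G_t$ still has measure $O(1/t)$. So at least half of its mass lies where $G_t\ge ct$. With probability at least $1/2$ we also have $\|G_t\|_2^2\lesssim t$, and then Cauchy--Schwarz gives $|\{G_t\ge ct\}|\gtrsim1/t$. We can therefore fix $\mu$ so that
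\begin{equation}\label{blind}
\int|\{G_t\ge ct\}|\,dt\gtrsim\log R,
\end{equation}
the integral being over the values of $t$ considered above.

Let $f$ be the image of $\mu$ under the Euclidean dilation $y\mapsto ry$, mollified at radius $\tau^2$. Let $x=(t,t^\alpha+rh)$ with $G_t(h)>0$, so that $|h|\lesssim R^\alpha$. For $y$ in the support of $\mu$, Taylor's formula gives
$$\frac{x_2-ry_2}{(x_1-ry_1)^\alpha}=1+rt^{-\alpha}(h-\pi_ty)+O(r^2R^\alpha).$$
Both the error term and the effect of the mollification are much smaller than $\tau=r\delta$. So this ratio lies in $[1,1+\tau]$ whenever $h-\pi_ty\in[\delta t^\alpha/3,2\delta t^\alpha/3]$. Only the non-negative half of $K$ contributes at $x$, and therefore
$$Tf(x)\gtrsim t^{-1-\alpha}\tau^{-1}\delta t^\alpha G_t(h)=\frac{G_t(h)}{rt}.$$
By \eqref{blind}, $Tf\gtrsim1/r$ on a set of area $\gtrsim r\log R$. Since $\|f\|_1=1$, the weak-type $(1,1)$ norm of $T$ is $\gtrsim\log\log(1/\tau)$. This completes the proof of Theorem \ref{sharp}.

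\end{document}
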